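\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\CP{\C P^2}
\def\bO{\mathbb O}
\def\bX{\mathbb X}
\def\one{\mathbf 1}
\def\xx{\mathbf x}
\def\yy{\mathbf y}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cI{\mathcal I}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cZ{\mathcal Z}
\def\fa{\mathfrak a}
\def\uR{\underline R}
\def\uI{\underline{\mathcal I}}
\def\d{\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
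\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\title[Plane curves with arbitrary singularities]{Heegaard Floer homology and plane curves with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Heegaard Floer inequalities for curves in $\CP$, previously known for cusps and $T(2,2n)$ singularities, to all reduced curves. The inequalities are closed formulas in the Hilbert functions of the singular points, and they hold in the smooth category. The main step is the determination of the least value of $V_s$ among knots obtained from an algebraic link by fusion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General context}
Let $C\subset\CP$ be a rational cuspidal curve of degree $d$, and let $R$ be the infimal convolution of the semigroup counting functions of its cusps. Motivated by a conjecture of Fern\'andez de Bobadilla, Luengo, Melle-Hern\'andez and N\'emethi \cite{FLMN}, Borodzik and Livingston \cite{BL} proved that $R(kd+1)=\binom{k+2}2$ for $0\le k\le d-2$. In positive genus this equality becomes a pair of inequalities, due to Bodn\'ar, Celoria and Golla \cite{BCG} and to Borodzik, Hedden and Livingston \cite{BHL}.

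Borodzik, Liu and Zemke \cite[Theorem 6.4]{BLZ} allowed in addition singular points with link $T(2,2n)$. (We use the numbering of the arXiv version of \cite{BLZ}.) Their proof rests on computing the $H_1$-action for the knotification of $T(2,2n)$, and they leave open already the case of ordinary multiple points. They later determined the link Floer complexes of all algebraic links \cite{BLZ2}, but to our knowledge the inequalities have not been extended to other singularities. Here we remove the restriction on the singularities altogether.

\subsection{Overview of the paper}
A \emph{multigerm} is a finite nonempty collection of reduced plane curve germs. Number all of its branches $1,\dots,r$. For $v\in\Z^r$ and a germ $z$ of the collection, let $\fa_z(v)\subset\cO_{\C^2,z}$ be the ideal of functions with $\ord_if\ge v_i$ for every branch $i$ of $z$. The \emph{Hilbert function} of the multigerm is
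\[h(v)=\sum_z\dim\cO_{\C^2,z}/\fa_z(v).\]
Let $\delta$ be the sum of the delta invariants. Write $|v|=\sum v_i$ and $\one=(1,\dots,1)$, and define
\[
R(n)=\min_{|v|=n}h(v),\qquad
\uR(n)=\min_{v\in\Z^r}\max\big(h(v),\ n+h(v+\one)-|v+\one|\big).
\]
Each of these is the infimal convolution of the corresponding functions of the individual germs. For a cusp, both equal the semigroup counting function.

\begin{theorem}\label{thm:main}
Let $C\subset\CP$ be a reduced complex curve or, more generally, a singular curve in the smooth category of algebraic type, of degree $d$ and genus $g$. Let $R,\uR,\delta$ be associated with its singular points, and put $\eps=g+\delta-\frac{(d-1)(d-2)}2$. Then for $k=0,\dots,d-2$,
\begin{align}
\max_{0\le j\le g}\big(\uR(kd+1+\eps-2j)+j\big)&\le\frac{(k+1)(k+2)}2+g,\label{eq:upper}\\
\min_{0\le j\le g}\big(R(kd+1+\eps-2j)+j\big)&\ge\frac{(k+1)(k+2)}2.\label{eq:lower}
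\end{align}
\end{theorem}

For a complex curve, $\eps+1$ is the number of irreducible components. In the smooth category no genus formula is assumed. When $\eps=0$ and the singular points are cusps or of type $T(2,2n)$, we recover \cite[Theorem 6.4]{BLZ}; see Example~\ref{ex:A}.

A second theorem of \cite[Subsection 6.4]{BLZ} treats curves with one cusp and with mirrors of $T(2,2n)$ singularities, under a genus formula. These restrictions can be dropped too.

\begin{theorem}\label{thm:negative}
Let $C$ be a singular curve in the smooth category of weakly algebraic type, of degree $d$ and genus $g$. Define $R,\uR,\delta,\eps$ using only its positive singular points. Let $R_-,\delta_-$ be associated with the mirrors of its negative singular points. Then for $k=0,\dots,d-2$, inequality \eqref{eq:lower} holds, and for every $l\in\Z$,
\[
\max_{0\le j\le g}\big(\uR(kd+1+\eps+l-\delta_--2j)+j\big)\le\frac{(k+1)(k+2)}2+g+R_-(l).
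\]
\end{theorem}

The upper bounds come from a local result. The \emph{link} $L$ of a multigerm is the split union of the links of its germs. A knot $K$ is a \emph{fusion} of $L$ if it is obtained from the split union of $L$ and a possibly empty unlink by attaching oriented bands, each of which reduces the number of components.

\begin{theorem}\label{thm:fusion}
Let $L$ be the link of a multigerm. For every $s\in\Z$,
\[\min\{V_s(K): K\text{ is a fusion of }L\}=\uR(\delta-s).\]
\end{theorem}

Thus $\uR$ is the best possible bound in the local problem, for every singularity. Theorem~\ref{thm:fusion} and \eqref{eq:upper} are the main new content of the paper. For irreducible complex curves, the case $j=0$ of \eqref{eq:lower} is the B\'ezout argument used in \cite{FLMN}. In general \eqref{eq:lower} is closely related to the higher type adjunction inequalities of Ozsv\'ath and Szab\'o \cite{OShigher}.

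We do not compute the Floer complex of a knotification. Instead we map the grid complex of a fusion to a twisted grid complex of $L$, using a variant of the saddle maps of \cite{Sarkar,OSS}. The twisting was suggested by the twisted correction terms of Behrens and Golla \cite{BG}. The twisted complex has a spectral sequence whose second page consists of Ext groups determined by $h$, and we prove a vanishing theorem for these groups. That the submodularity of $h$ forces vanishing results in link Floer homology goes back to Gorsky and N\'emethi \cite{GN}.

\subsection{Applications and perspectives}
For an irreducible complex curve $C$ with arbitrary singularities we obtain
\[R\big(kd+1-b_1(C)\big)\le\frac{(k+1)(k+2)}2\le R(kd+1),\]
which is the theorem of \cite{BL} when $b_1(C)=0$; see Corollary~\ref{cor:b1}. We also show that genus can never be traded for a negative double point (Corollary~\ref{cor:trade}), and we extend the bounds of \cite[Section 7]{BLZ} to ordinary multiple points (Theorem~\ref{thm:multiple}).

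For a reducible curve, our inequalities see only the total degree and genus, although they can be applied to every subcurve. We do not prove a refinement that keeps track of the components separately.

\subsection{Organization}
Sections~\ref{sec:review} and~\ref{sec:top} collect the Floer-theoretic and topological tools. Section~\ref{sec:hilbert} studies Hilbert functions, and Section~\ref{sec:ext} proves the vanishing theorem. Theorem~\ref{thm:fusion} is proved in Section~\ref{sec:fusion}, and Theorems~\ref{thm:main} and~\ref{thm:negative} in Section~\ref{sec:curves}. Section~\ref{sec:multiple} treats ordinary multiple points.

\subsection{Singular curves in the smooth category}
Following \cite{BLZ}, such a curve $C$ is the image in $\CP$ of a closed oriented surface $\Sigma$, smoothly embedded except at finitely many points of $C$, near which $C$ is a cone over a link. We allow $\Sigma$ to be disconnected. The genus $g$ is the sum of the genera of its components, and the degree $d\ge1$ is the homology class of $C$.

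A singular point is \emph{positive} if its link is algebraic, and \emph{negative} if its link is the mirror of an algebraic link. The curve is of \emph{algebraic type} if all singular points are positive, and of \emph{weakly algebraic type} if each is positive or negative. An empty collection of singular points is replaced by one smooth germ.

Throughout, $\F=\Z/2$, $\binom x2=x(x-1)/2$ for all $x\in\Z$, and $e_J=\sum_{i\in J}e_i$, where $e_i$ are the basis vectors of $\Z^r$.

\section{Review of Heegaard Floer theory}\label{sec:review}

\subsection{$V$-invariants}
For a knot $K\subset S^3$ we have invariants $V_s(K)$, $s\in\Z$, with $V_{-s}=V_s+s$. Put
\[\cI(K)=\{(a,b)\in\Z^2:V_{b-a}(K)\le a\}.\]
Equivalently, $(a,b)\in\cI(K)$ if the homology of the knot Floer complex over $\F[U,V]$ has a non-torsion class in bigrading $(\gr_w,\gr_z)=(-2a,-2b)$. In particular $\cI(K)$ is upward closed.

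Let $X_N$ be $\#^N\overline{\C P}{}^2$ with an open ball removed. We record classes in $H_2(X_N,\d X_N)$ by their coordinates $(n_1,\dots,n_N)$ in a diagonalizing basis. The signs of the $n_p$ play no role.

\begin{proposition}[{Zemke \cite[Theorem 1.7]{Zemke}}]\label{prop:zemke}
Suppose that $K\subset\d X_N$ bounds a connected oriented surface of genus $g$ in $X_N$, with class $(n_p)$. Then for all integers $m_p$ and all $0\le j\le g$,
\[\Big(j+\sum_p\binom{m_p+1}2,\ g-j+\sum_p\binom{n_p-m_p}2\Big)\in\cI(K).\]
\end{proposition}

This is Zemke's theorem for a cobordism from the unknot, with $c_1=(2m_p+1)_p$ and with a dividing set that cuts the surface into pieces of genera $j$ and $g-j$.

The next statement is the argument of \cite{BL}, which applies to any knot. From now on we write
\begin{equation}\label{eq:alpha}
\alpha=\binom{k+2}2,\qquad\beta=\binom{d-k-1}2,\qquad\text{so that}\quad\alpha-\beta=kd+1-\frac{(d-1)(d-2)}2.
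\end{equation}

\begin{proposition}\label{prop:BL}
Let $B\subset\CP$ be a ball. Suppose that $K\subset\d B$ bounds a disk of degree $d$ outside $B$. Then $(\alpha-1,\beta-1)\notin\cI(K)$ for $0\le k\le d-2$.
\end{proposition}

\begin{proof}
The union of $B$ and a neighborhood of the disk is the trace of $d^2$-surgery on $K$, and its complement is a rational homology ball. The Spin$^c$ structure on $\CP$ with $c_1=2k+3$ restricts to $S^3_{d^2}(K)$, up to conjugation, as the one labelled by $m=|\alpha-\beta|\le d^2/2$. Its correction term vanishes by \cite{OSd}. By \cite[Proposition 1.6]{NW} that correction term equals
\[\frac{(d^2-2m)^2-d^2}{4d^2}-2V_m(K)=2\min(\alpha,\beta)-2V_m(K).\]
Hence $V_{\beta-\alpha}(K)=\alpha$.
\end{proof}

\subsection{Grid complexes}\label{sub:grid}
We refer to \cite{MOS,MOST,OSS} for the following facts. Consider a grid diagram of size $N$ for an $r$-component link $L$, with markings $\bO$ and $\bX$. Give each square a weight in a commutative $\F$-algebra, and give each rectangle, row and column the product of the weights of its squares. Let $\d$ be the weighted count of all empty rectangles between grid states. The usual analysis of juxtaposed rectangles shows that
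\begin{equation}\label{eq:square}
\d^2=\sum_{\text{rows}}\text{weight}+\sum_{\text{columns}}\text{weight}.
\end{equation}
When all weights are $1$ we get an ungraded complex $\cZ$, which does not depend on the markings.

Let $\cC(L)$ be the complex in which each $o\in\bO$ has its own variable $U_o$ as weight, the $X$-markings on the $i$th component have weight $V_i$, and all other squares have weight $1$. The Maslov functions are $M_\bO(\xx)=\mathcal J(\xx-\bO,\xx-\bO)+1$ and likewise $M_\bX$. Here $\mathcal J$ is bilinear, and $\mathcal J(p,q)$ is $\frac12$ if the segment $pq$ has positive slope and $0$ otherwise. We bigrade $\cC(L)$ by
\begin{equation}\label{eq:gr}
\gr_w=M_\bO,\qquad\gr_z=M_\bX+N-r,
\end{equation}
with $U_o$, $V_i$ and $\d$ of degrees $(-2,0)$, $(0,-2)$ and $(-1,-1)$. The part of $\cC(L)$ in Alexander multigrading $\mathbf s$ is the filtered subcomplex $A^-(L,\mathbf s)$ of link Floer theory, and on it $\gr_w-\gr_z=2|\mathbf s|$. For a knot, $\cC(K)$ computes the invariants $V_s$.

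\begin{lemma}\label{lem:cycle}
If $(a,b)\in\cI(K)$, then $\cC(K)$ contains a cycle of bigrading $(-2a,-2b)$ whose image in $\cZ$ is not a boundary.
\end{lemma}

\begin{proof}
By the definition of $V_s$, there is a cycle in this bigrading that is nonzero in $H_*(\cC(K)/(V-1))\cong\F[U]$. On that complex the variables $U_o$ are chain homotopic through module maps. Identifying them one at a time is therefore injective on homology. The resulting class is homogeneous and non-torsion over $\F[U]$, so it survives setting $U=1$.
\end{proof}

\section{Topology of surfaces and their fusions}\label{sec:top}

\begin{lemma}\label{lem:normal}
Let $F\subset S^3\times[0,1]$ be a connected oriented cobordism starting at a nonempty link $L$. After an isotopy relative to the boundary, some level meets $F$ in a fusion of $L$, and the part of $F$ below this level is connected and planar.
\end{lemma}

\begin{proof}
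Arrange that all births come first, then all saddles simultaneously, and then all deaths; see \cite[Lemma 2.1]{Sarkar}, whose proof applies to links. Since $F$ is connected, the bands connect all the components present after the births. Choose a spanning tree of bands and attach these first.
\end{proof}

\begin{lemma}\label{lem:definite}
If $L\subset\d X_N$ bounds a connected oriented surface of genus $g$ in $X_N$, then some fusion of $L$ bounds a connected oriented surface of genus $g$ with the same class.
\end{lemma}

\begin{proof}
The manifold $X_N$ is the union of a collar $S^3\times[0,1]$ and a regular neighborhood of a wedge of spheres. By transversality the surface meets this neighborhood in disks, so its part in the collar is connected. Apply Lemma~\ref{lem:normal} and discard everything below the chosen level.
\end{proof}

\section{Hilbert functions of singular points}\label{sec:hilbert}

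\subsection{Two upward closed sets}
Fix a multigerm, and let $c\in\Z^r$ be its conductor, so that $|c|=2\delta$. Put $h^*(v)=h(v)-|v|+\delta$. We use the following properties; see \cite[Section 3]{GN}.
\begin{itemize}
\item[(H1)] $h(v+e_i)-h(v)\in\{0,1\}$. Thus $h$ is non-decreasing and $h^*$ is non-increasing.
\item[(H2)] $h(v+e_i)-h(v)$ is non-increasing in $v_{i'}$ for each $i'\ne i$.
\item[(H3)] $h^*(v)=h(c-v)\ge0$.
\end{itemize}
Define
\begin{align*}
\cI&=\{(a,b):h(v)\le a\text{ and }h^*(v)\le b\text{ for some }v\},\\
\uI&=\{(a,b):h(v)\le a\text{ and }h^*(v+\one)\le b\text{ for some }v\}.
\end{align*}
Then
\begin{equation}\label{eq:dictionary}
(a,b)\in\cI\iff R(a-b+\delta)\le a,\qquad(a,b)\in\uI\iff\uR(a-b+\delta)\le a.
\end{equation}
The second equivalence restates the definition of $\uR$. For the first, (H1) lets us move $v$ monotonically to the hyperplane $|v|=a-b+\delta$ while keeping both inequalities.

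Under disjoint union of multigerms, $h$ and $h^*$ add. So the sets $\cI$ and $\uI$ add, and $R$ and $\uR$ convolve. For a smooth germ $\cI=\uI=\Z_{\ge0}^2$, so adding smooth germs changes nothing.

Let $\bar v\ge v$ be the vector of orders of generic elements of the ideals $\fa_z(v)$. It lies in the semigroup of values, and $\fa_z(\bar v)=\fa_z(v)$. By (H1), it suffices to use vectors of the form $\bar v$ in the definitions of $\cI$ and $\uI$.

\begin{example}\label{ex:A}
For one branch, $(h(v),h^*(v+1))$ equals $(h(v),h^*(v))$ or $(h(v+1),h^*(v+1))$. Hence $\uR=R=h$, the semigroup counting function.

For $T(2,2n)$, the semigroup consists of the vectors $(j,j)$ with $0\le j<n$ and the vectors $v\ge(n,n)$. We have $\delta=n$ and $h(j,j)=j$ for $0\le j\le n$. So $\cI=\{a,b\ge0,\ a+b\ge n\}$ and $\uI=\{a,b\ge0,\ a+b\ge n-1\}$.

Suppose that a curve has cusps with convolved counting function $R_0$, and $\eta$ further singular points of types $T(2,2n_i)$ with $\kappa=\sum n_i$. Then
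\[\uR(n)=\min_{0\le i\le\kappa-\eta}\big(R_0(n-\eta-2i)+i\big),\qquad R(n)=\min_{0\le i\le\kappa}\big(R_0(n-2i)+i\big).\]
With these values and $\eps=0$, Theorem~\ref{thm:main} becomes \cite[Theorem 6.4]{BLZ}.
\end{example}

\subsection{Resolutions}
\begin{lemma}\label{lem:resolution}
Let $L$ be the link of a multigerm, and let $v\in\Z^r$. There are integers $N$ and $m_p,n_p,n'_p$, $1\le p\le N$, with $\sum\binom{m_p+1}2=h(v)$, such that:
\begin{itemize}
\item[(a)] $L$ bounds disjoint disks in $X_N$ with total class $(n_p)$, and $\sum\binom{n_p-m_p}2\le h^*(v)$;
\item[(b)] $L$ bounds a connected planar surface in $X_N$ with class $(n'_p)$, and $\sum\binom{n'_p-m_p}2\le h^*(v+\one)$.
\end{itemize}
\end{lemma}

\begin{proof}
By taking boundary connected sums and tubing, we may assume that there is one germ. We may also assume $v=\bar v$. Take a nontrivial embedded resolution $X\cong X_N$ on which $\fa(v)$ generates a line bundle $\cL=\cO(-D)$. Let $\cE$ be the reduced exceptional divisor, a tree of projective lines. Let $E_p$ be the total transforms of the blown-up points, and write $D=\sum m_pE_p$.

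The strict transform $\widetilde C$ consists of disjoint disks. Put $n_p=\widetilde C\cdot E_p$. Then $\delta=\sum\binom{n_p}2$ and $\sum m_pn_p=D\cdot\widetilde C=|v|$. The ideal $\fa(v)$ is integrally closed, so it equals $H^0(X,\cL)$, and $h(v)=\sum\binom{m_p+1}2$ by the Hoskin--Deligne formula \cite[Section 14.5]{HS}. Now (a) follows, with equality, from the identity
\begin{equation}\label{eq:binom}
\binom{n-m}2=\binom{m+1}2-mn+\binom n2.
\end{equation}

For (b), note that a line bundle on a tree of lines has $H^1=0$ if its degree is at least $-1$ on one component and nonnegative on the others. This follows by removing leaves one at a time.

We claim that $H^0(X,\cL)\to H^0(\cE,\cL)$ is onto. The bundle $\cL$ is a tensor product of nef bundles of total degree one on $\cE$, and these are globally generated \cite[Theorem 12.1]{Lipman}. For such a bundle $\cL_1$, the space $H^0(\cE,\cL_1)$ has dimension two, so the restriction map is onto. For nef $\cL'$ we have $H^1(\cE,\cL'\otimes\cL_1^{-1})=0$. By the base point free pencil trick, $H^0(\cE,\cL_1)\otimes H^0(\cE,\cL')\to H^0(\cE,\cL_1\otimes\cL')$ is then onto. The claim follows by induction.

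Let $Q=\widetilde C\cap\cE$, a set of $r$ points. The ideal $\fa(v+\one)$ consists of the sections of $\cL$ that vanish on $Q$. By the claim,
\[h(v+\one)-h(v)=h^0(\cE,\cL)-h^0(\cE,\cL(-Q)).\]
Let $Z$ be the union of the components of $\cE$ on which all sections of $\cL|_\cE(-Q)$ vanish, and let $Z'$ be the union of the others. These sections are exactly the sections of $\cL(-Z)|_{Z'}(-Q\cap Z')$. That bundle has nonnegative degree on each component, so its $h^0$ equals its Euler characteristic. Also $h^0(\cE,\cL)=\chi(\cL|_Z)+\chi(\cL(-Z)|_{Z'})$. Therefore
\begin{equation}\label{eq:rank}
h(v+\one)-h(v)=\chi(\cL|_Z)+r-Z\cdot\widetilde C.
\end{equation}

The dual graph of $\widetilde C\cup Z$ is a forest. Smoothing its nodes and tubing the components together gives a connected planar surface. If $Z=\sum z_pE_p$, its class is $n'_p=n_p-z_p$. By Riemann--Roch, $\chi(\cL|_Z)=\sum\binom{z_p+1}2+\sum m_pz_p$. Using \eqref{eq:binom} and \eqref{eq:rank},
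\[\sum_p\binom{n_p-z_p-m_p}2=h(v)+\chi(\cL|_Z)-|v|-Z\cdot\widetilde C+\delta=h^*(v+\one).\qedhere\]
\end{proof}

\subsection{The link Floer homology of a multigerm}
Let
\[A=\F[U_1,\dots,U_r,V_1,\dots,V_r]/(U_iV_i-U_{i'}V_{i'}\text{ for all }i,i'),\qquad W=U_iV_i\in A.\]
We give $U_i$ \emph{weight} $(1,0)$ and \emph{position} $e_i$, and $V_i$ weight $(0,1)$ and position $-e_i$. Let $M$ be the $A$-module with $\F$-basis $[v,a]$, for $v\in\Z^r$ and $a\ge h(v)$, and with
\[U_i[v,a]=[v+e_i,a+1],\qquad V_i[v,a]=[v-e_i,a].\]
The element $[v,a]$ has position $v$ and weight $(a,\,a-|v|+\delta)$.

Gorsky and N\'emethi proved that algebraic links are L-space links \cite{GN2}, and that the homology of $A^-(L,\frac c2-v)$ is $\F[U]$, generated in degree $-2h(v)$ \cite[Section 1.5]{GN}. The inclusions between these complexes are injective on homology. The K\"unneth formula extends these statements to split unions. So for the link of a multigerm,
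\begin{equation}\label{eq:M}
H_*(\cC(L))\cong M.
\end{equation}
Here $U_o$ acts as $U_i$ when $o$ lies on the $i$th component, and weight $(a,b)$ corresponds to bigrading $(-2a,-2b)$.

\section{A vanishing theorem}\label{sec:ext}

Let $S=\F[U,V]$, regarded as the quotient of $A$ in which $U_i=U$ and $V_i=V$ for all $i$. A subscript $(a,b)$ on an Ext group denotes the part that raises weights by $(a,b)$. For modules graded also by position, a subscript $(v;a,b)$ is used in the same way.

\begin{proposition}\label{prop:vanishing}
Let $p,q\ge0$. If $(a-p,b-q)\notin\uI$, then $\Ext_A^{r-1-p-q}(S,M)_{(a,b)}=0$.
\end{proposition}

\subsection{Cubes}
Put $\bar A=A/W$ and $\bar M=M/WM$. Then $\bar A$ is the tensor product of the rings $\bar A_i=\F[U_i,V_i]/(U_iV_i)$. The module $\bar M$ has one basis element in each position $u$, of weight $(h(u),h^*(u))$. Call the edge from $u$ to $u+e_i$ a \emph{jump} if $h$ increases along it, and \emph{flat} otherwise. Along a jump, $U_i$ is an isomorphism and $V_i=0$. Along a flat edge, $V_i$ is an isomorphism and $U_i=0$.

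For disjoint $J,I\subset[r]=\{1,\dots,r\}$, define
\[N_{J,I}=\bar A/(V_i,\ i\in J;\ U_i,\ i\in I),\qquad G^t_{J,I}(v;a,b)=\Ext^t_{\bar A}(N_{J,I},\bar M)_{(v;a,b)}.\]
We compute these groups from the tensor product of the periodic resolutions
\[\cdots\xrightarrow{U_i}\bar A_i\xrightarrow{V_i}\bar A_i\quad(i\in J),\qquad\cdots\xrightarrow{V_i}\bar A_i\xrightarrow{U_i}\bar A_i\quad(i\in I).\]
The cochain complex then involves only the positions in the cube $[v-e_J,v+e_I]$.

The next lemma is similar in spirit to the theorem of Eisenbud, Popescu and Yuzvinsky \cite{EPY} on Orlik--Solomon algebras.

\begin{lemma}\label{lem:cube}
If $G^t_{J,I}(v;a,b)\ne0$, then $a\le h(v)$, $b\le h^*(v)$, and
\begin{equation}\label{eq:level}
t+a+b-|J|-|I|\ge h(v-e_J)+h^*(v+e_I).
\end{equation}
\end{lemma}

\begin{proof}
A generator of the resolution has the weight and position of a word with, say, $p$ letters $U_i$ and $q$ letters $V_i$. A cochain that is nonzero on it sends it to a position $u$ with $h(u)=a+p$ and $h^*(u)=b+q$. By (H1), $h(u)\le h(v)+p$ and $h^*(u)\le h^*(v)+q$. This gives the first two inequalities.

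Call the left side of \eqref{eq:level} the \emph{level}. We prove \eqref{eq:level} by induction on $|J|+|I|$. If $J=I=\emptyset$, then $t=0$ and $(a,b)=(h(v),h^*(v))$.

Otherwise pick $i\in J\cup I$, and let $J_0,I_0$ be the sets with $i$ removed. Let $v^0$ and $v^1=v^0+e_i$ be such that $v=v^0$ if $i\in I$ and $v=v^1$ if $i\in J$. We treat together
\[G_\uparrow^t(a,b)=G^t_{J_0,I_0\cup i}(v^0;a,b),\qquad G_\downarrow^t(a,b)=G^t_{J_0\cup i,I_0}(v^1;a,b).\]
Both belong to the cube $[u,w]$, where $u=v^0-e_{J_0}$ and $w=v^1+e_{I_0}$. The exact sequence $0\to\F[U_i]\xrightarrow{U_i}\bar A_i\to\F[V_i]\to0$, and the one with $U_i$ and $V_i$ exchanged, give exact sequences
\begin{align*}
G_\downarrow^{t-1}(a+1,b)&\to G_\uparrow^t(a,b)\to G^t_{J_0,I_0}(v^0;a,b),\\
G_\uparrow^{t-1}(a,b+1)&\to G_\downarrow^t(a,b)\to G^t_{J_0,I_0}(v^1;a,b).
\end{align*}
In each, the first two groups have the same level $\lambda$ and the third has level $\lambda+1$. Suppose $\lambda<h(u)+h^*(w)$. We claim that both left-hand maps are onto.

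If the edge from $w-e_i$ to $w$ is flat, then $h^*(w-e_i)=h^*(w)+1$, and the third group of the first sequence vanishes by induction. If it is a jump, then by (H2) all edges of the cube in direction $i$ are jumps. The cochain complex for $G_\uparrow$ is then acyclic in direction $i$, so $G_\uparrow=0$.

Similarly, if the edge from $u$ to $u+e_i$ is a jump, then the third group of the second sequence vanishes by induction. If it is flat, then all edges in direction $i$ are flat, and $G_\downarrow=0$.

This proves the claim. So in level $\lambda$, each of $G^t_\uparrow$ and $G^t_\downarrow$ is a quotient of the other in degree $t-1$. Both vanish for $t<0$, hence for all $t$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:vanishing}}
Put $s=r-p-q$. There are exact sequences
\begin{gather*}
\Ext_A^{s-1}(S,M)_{(a-1,b)}\xrightarrow{U}\Ext_A^{s-1}(S,M)_{(a,b)}\to\Ext_A^{s}(S/U,M)_{(a-1,b)},\\
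\Ext_A^{s}(S/U,M)_{(a-1,b-1)}\xrightarrow{V}\Ext_A^{s}(S/U,M)_{(a-1,b)}\to\Ext_A^{s+1}(\F,M)_{(a-1,b-1)}.
\end{gather*}
All these groups vanish when $a$ or $b$ is very negative, and the hypothesis persists when $a$ or $b$ is decreased. So it suffices to show that the last group vanishes. Since $W$ is a non-zero-divisor on $A$ and on $M$, Rees's change of rings isomorphism identifies it with $\Ext^s_{\bar A}(\F,\bar M)_{(a,b)}$. We fix a position $v$ and work in degree $(v;a,b)$.

Tensor together the resolutions $\bar A_i\to\F[U_i]\oplus\F[V_i]$ of $\F$. The result is a resolution $Q$ of $\F$ whose terms are the modules $N_{J,I}$, placed in homological degree $r-|J|-|I|$. Its differential enlarges the pair $(J,I)$. Consider the families
\[\cA=\{(J,I):h(v-e_J)>a-p\},\qquad\cB=\{(J,I):h^*(v+e_I)>b-q\}.\]
They are closed under shrinking $J$ and $I$, so they define quotient complexes $Q_\cA$, $Q_\cB$ and $Q_{\cA\cap\cB}$. Since $v+e_I\le v-e_J+\one$ and $(a-p,b-q)\notin\uI$, every pair lies in $\cA\cup\cB$. Hence there is an exact sequence
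\[0\to Q\to Q_\cA\oplus Q_\cB\to Q_{\cA\cap\cB}\to0.\]
It is enough to show that $\Ext^{s+1}(Q_{\cA\cap\cB},\bar M)$, $\Ext^s(Q_\cA,\bar M)$ and $\Ext^s(Q_\cB,\bar M)$ vanish in degree $(v;a,b)$.

A pair $(J,I)\in\cA\cap\cB$ contributes to the first group through $G^t_{J,I}(v;a,b)$ with $t=s+1-r+|J|+|I|$. The level is $a+b-p-q+1$, while the right side of \eqref{eq:level} is at least $a+b-p-q+2$. So the contribution is zero.

Filter $Q_\cA$ by $|J|$. For fixed $J$, all subsets $I$ of the complement $J^c$ occur. The map $\bar A_i\to\F[V_i]$ is onto with kernel $U_i\F[U_i]$. So the subquotient for $J$ is quasi-isomorphic to $\big(\prod_{i\in J^c}U_i\big)N_{[r],\emptyset}$, placed in homological degree $|J^c|$. It contributes
\[G^{s-|J^c|}_{[r],\emptyset}(w;a+|J^c|,b),\qquad w=v+e_{J^c},\]
which has level $a+b-p-q$. If this group were nonzero, Lemma~\ref{lem:cube} would give $h^*(w)\ge b$ and
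\[a+b-p-q\ge h(v-e_J)+h^*(w)>a-p+b.\]
This is impossible because $q\ge0$. The argument for $Q_\cB$ is the same, with the roles of $(U,h,a,p)$ and $(V,h^*,b,q)$ exchanged. \qed

\section{The $V_s$-invariants of fusions}\label{sec:fusion}

\begin{proposition}\label{prop:fusion}
If $K$ is a fusion of the link $L$ of a multigerm, then $\cI(K)\subset\uI$.
\end{proposition}

The proof occupies the next three subsections. After adding smooth germs, we may assume that $K$ is obtained from $L$ itself by $r-1$ bands. The $j$th band joins components $i(j)$ and $i'(j)$, and these pairs form a tree.

\subsection{A twisted saddle map}
Shrink the bands into disjoint small balls, and approximate a diagram by horizontal and vertical segments. This gives grid diagrams for $L$ and $K$ that differ by saddle moves in $r-1$ blocks of size $2\times2$, lying in distinct rows and columns; compare \cite{Sarkar} and \cite[Chapter 8]{OSS}. The two diagrams have the same $X$-markings. In block $j$, the $O$-markings of $L$ occupy two opposite squares $o_j,o'_j$, which lie on components $i(j),i'(j)$. The $O$-markings of $K$ occupy the other two squares $q_j,q'_j$.

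Let $\cF=\cC(L)[\xi_1,\dots,\xi_{r-1}]$, with $\xi_j$ of bigrading $(0,0)$. Deform its differential by multiplying the weight of the square $q'_j$ by $1+\xi_j$. This square shares a row with one of $o_j,o'_j$ and a column with the other. So \eqref{eq:square} gives
\begin{equation}\label{eq:curvature}
\d^2=\sum_j\xi_j\big(U_{o_j}V_{i(j)}+U_{o'_j}V_{i'(j)}\big)=\sum_j\xi_j\big(x_jV_{i(j)}+y_jU_{o'_j}\big),
\end{equation}
where $x_j=U_{o_j}+U_{o'_j}$ and $y_j=V_{i(j)}+V_{i'(j)}$. The elements $x_j,y_j$ form a regular sequence. The quotient $\cF/(x,y)$ is a chain complex, in which all $V_i$ are equal to one variable $V$.

Define $\omega_j(\xx)\in\{0,1\}$ for a grid state $\xx$ as follows. If $o_j,o'_j$ are the northwest and southeast squares, then $\omega_j(\xx)=1$ exactly when $\xx$ contains the center of block $j$. In the other case, $\omega_j(\xx)=1$ exactly when it does not. The formula for the Maslov function gives
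\begin{equation}\label{eq:maslov}
M_{\bO_L}(\xx)-M_{\bO_K}(\xx)=\sum_j\big(2\omega_j(\xx)-1\big).
\end{equation}
For a rectangle $\rho$ from $\xx$ to $\yy$, inspection of its corners gives the following relation among its multiplicities:
\begin{equation}\label{eq:corner}
\rho(q_j)+\rho(q'_j)-\rho(o_j)-\rho(o'_j)=\omega_j(\xx)-\omega_j(\yy).
\end{equation}
Define
\[\sigma\colon\cC(K)\to\cF/(x,y),\qquad\sigma(\xx)=\prod_jU_{o_j}^{\omega_j(\xx)}\cdot\xx.\]
We extend it by the substitution $U_{q_j}\mapsto U_{o_j}$, $U_{q'_j}\mapsto(1+\xi_j)U_{o_j}$, leaving the other variables unchanged. By \eqref{eq:corner}, $\sigma$ is a chain map. By \eqref{eq:gr} and \eqref{eq:maslov}, it has bidegree $(1-r,1-r)$. Setting all $\xi_j$ to $0$ and all other variables to $1$ turns $\sigma$ into the identity of $\cZ$.

\subsection{A filtered model}
Let $T$ be the tensor product of $\cF$ with the exterior algebra on generators $\theta_j,\eta_j$, $1\le j\le r-1$, of bigradings $(1,-1)$ and $(-1,1)$. Write $\theta_j^*,\eta_j^*$ for the contractions, and put
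\[\kappa=\sum_j(x_j\theta_j+y_j\eta_j),\qquad\kappa'=\sum_j\xi_j\big(V_{i(j)}\theta_j^*+U_{o'_j}\eta_j^*\big),\qquad D=\d+\kappa+\kappa'.\]
Then $D$ has bidegree $(-1,-1)$, and $D^2=0$ by \eqref{eq:curvature}. Taking the coefficient of the top exterior monomial defines a bigraded chain map $T\to\cF/(x,y)$.

Every homogeneous cycle lifts along this map to a homogeneous cycle. Indeed, the Koszul differential $\kappa$ is exact below the top exterior degree, and $D-\kappa$ does not raise the exterior degree. Start with any homogeneous lift $f$. The part of $Df$ of highest exterior degree has the form $\kappa f'$. In the top degree this holds because $f$ lifts a cycle, and in lower degrees because $D^2f=0$. Replacing $f$ by $f+f'$ lowers the exterior degree of $Df$, and we repeat.

Now grade $T$ by
\[s=(\text{exterior degree})+2\,(\text{degree in the }\xi_j),\]
and let $F^sT$ be the span of the degrees $\ge s$. The part of $D$ that preserves $s$ is the differential of $\cC(L)$. The part that raises $s$ by one is $\kappa+\kappa'$. The remaining terms raise $s$ by at least two. By \eqref{eq:M}, the first page of the spectral sequence is $M\otimes\Lambda(\theta,\eta)\otimes\F[\xi]$, with $d_1$ induced by $\kappa+\kappa'$.

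In the polynomial ring $\F[U_i,V_i]$, the ring $S$ is cut out by the regular sequence $x_j=U_{i(j)}+U_{i'(j)}$, $y_j=V_{i(j)}+V_{i'(j)}$. The ring $A$ is cut out by the regular sequence $x_jV_{i(j)}+y_jU_{i'(j)}$. By Tate's theorem \cite[Theorem 4]{Tate}, a free resolution $P$ of $S$ over $A$ is obtained by adjoining exterior variables $X_j,Y_j$ and divided power variables $Z_j$, with
\[dX_j=x_j,\qquad dY_j=y_j,\qquad dZ_j=V_{i(j)}X_j+U_{i'(j)}Y_j.\]
Thus $(E_1,d_1)=\Hom_A(P,M)$, where $\theta_j,\eta_j,\xi_j$ are dual to $X_j,Y_j,Z_j$. The latter have weights $(1,0)$, $(0,1)$ and $(1,1)$. Comparing gradings, we find
\begin{equation}\label{eq:E2}
E_2^s=\Ext^s_A(S,M),\qquad\text{with }\Ext^s_A(S,M)_{(a,b)}\text{ in bigrading }(-2a-s,-2b-s).
\end{equation}
If $E_2^s$ vanishes in some bigrading, then every cycle of that bigrading in $F^sT$ is homologous to a cycle in $F^{s+1}T$.

\subsection{Proof of Proposition~\ref{prop:fusion}}
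Let $T^\infty$ be obtained from $T$ by inverting all $U_o$ and $V_i$. Let $\ev\colon T^\infty\to\cZ$ be the chain map that takes the top exterior coefficient and sets $\xi_j=0$ and $U_o=V_i=1$. It vanishes on $F^{2r-1}T^\infty$, because every monomial there contains some $\xi_j$.

Suppose that $(a,b)\in\cI(K)$ and $(a,b)\notin\uI$. Apply $\sigma$ to the cycle of Lemma~\ref{lem:cycle}, and lift the result to $T$. We obtain a cycle $f$ of bigrading $(-2a-r+1,-2b-r+1)$ such that $\ev(f)$ is not a boundary.

Let $s\le r-1$. By \eqref{eq:E2}, the group $E_2^s$ can be nonzero in this bigrading only if $s=r-1-2p$ for an integer $p\ge0$. It is then $\Ext_A^{r-1-2p}(S,M)_{(a+p,b+p)}$, which vanishes by Proposition~\ref{prop:vanishing} with $q=p$. So $f$ is homologous to a cycle in $F^rT$.

The second page for $T^\infty$ is $\Ext_A(S,M[W^{-1}])$. The module $M[W^{-1}]$ is free of rank one over the Laurent ring $A[W^{-1}]=\F[U_1^{\pm1},\dots,U_r^{\pm1},W^{\pm1}]$. In this ring $S[W^{-1}]$ is cut out by the regular sequence $U_i+U_1$, $i\ge2$. So this page is concentrated in degree $s=r-1$, and $f$ is homologous in $T^\infty$ to a cycle in $F^{2r-1}T^\infty$. Hence $\ev(f)$ is a boundary, a contradiction. \qed

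\subsection{Proof of Theorem~\ref{thm:fusion}}
By \eqref{eq:dictionary}, the theorem says that $\uI$ is the union of the sets $\cI(K)$ over all fusions $K$ of $L$. One inclusion is Proposition~\ref{prop:fusion}.

For the other, fix $v$. By Lemmas~\ref{lem:resolution}(b) and~\ref{lem:definite}, some fusion $K$ bounds a disk in $X_N$ with class $(n'_p)$. Proposition~\ref{prop:zemke}, applied with the integers $m_p$ of Lemma~\ref{lem:resolution}, shows that $(h(v),h^*(v+\one))\in\cI(K)$. \qed

\section{Curves with arbitrary singularities}\label{sec:curves}

Theorem~\ref{thm:main} is the case of Theorem~\ref{thm:negative} with no negative points and $l=0$, so we prove the latter. Tubing the components together changes neither $d$, nor $g$, nor the singular points. We may therefore assume that $\Sigma$ is connected. Let $h$, $\cI$, $\uI$ and $L$ refer to the positive points, and let $h_-$ refer to the mirrors of the negative points. Fix $0\le j\le g$, and recall $\alpha$ and $\beta$ from \eqref{eq:alpha}.

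\subsection{The upper bound}
Join small balls around the positive points along arcs that miss $C$. This gives a ball $B_0$ with $C\cap\d B_0=L$. Remove $B_0$ and reverse the orientation of what is left. The result is $X_1$, and $L\subset\d X_1$ bounds a surface of degree $d$ whose singular points are now all positive.

Choose $u$ with $|u|=l$ and $h_-(u)=R_-(l)$, and resolve these points using Lemma~\ref{lem:resolution}(a) for $u$. Then $L$ bounds a connected surface of genus $g$ in $X_{N+1}$ with class $(d,n_1,\dots,n_N)$. By Lemma~\ref{lem:definite}, so does a fusion $K$ of $L$. Apply Proposition~\ref{prop:zemke} with the integers $(k+1,m_1,\dots,m_N)$, and then Proposition~\ref{prop:fusion}. We obtain
\[(a,b)=\big(\alpha+g-j+h_-(u),\ \beta+j+h_-^*(u)\big)\in\cI(K)\subset\uI.\]
By \eqref{eq:alpha}, $a-b+\delta=kd+1+\eps+l-\delta_--2j$. So \eqref{eq:dictionary} gives the upper bound.

\subsection{The lower bound}
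Suppose that $R(kd+1+\eps-2j)+j<\alpha$. By \eqref{eq:alpha} and \eqref{eq:dictionary}, there is $v$ with
\begin{equation}\label{eq:bad}
h(v)+j\le\alpha-1,\qquad h^*(v)+g-j\le\beta-1.
\end{equation}
Take a line that is transverse to $C$ and misses the singular points. A thin tubular neighborhood of it meets $C$ in a nonempty union of disks. In the complementary ball, choose a smaller ball that meets $C$ in the cones over all the singular points. The region in between is $S^3\times[0,1]$, and it meets $C$ in a connected surface. Apply Lemma~\ref{lem:normal}, starting from the side of the line. We obtain a ball $B$ that contains all singular points, such that $C$ is a disk outside $B$. Put $K=C\cap\d B$.

Inside $B$, resolve the positive points using Lemma~\ref{lem:resolution}(a) for $v$. Perturb the negative points into negative transverse double points, and blow these up. At such a double point the two sheets meet the exceptional sphere with opposite signs. Hence $K$ bounds a connected surface of genus $g$ in some $X_{N'}$, with class $(n_1,\dots,n_N,0,\dots,0)$. Proposition~\ref{prop:zemke} and \eqref{eq:bad} give $(\alpha-1,\beta-1)\in\cI(K)$. This contradicts Proposition~\ref{prop:BL}, and completes the proof of Theorems~\ref{thm:main} and~\ref{thm:negative}. \qed

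\subsection{Consequences}
\begin{corollary}\label{cor:b1}
Let $C$ be an irreducible complex curve of degree $d$. For $k=0,\dots,d-2$,
\[R\big(kd+1-b_1(C)\big)\le\frac{(k+1)(k+2)}2\le R(kd+1).\]
\end{corollary}

\begin{proof}
Let $\rho$ be the number of branches minus the number of singular points, so that $b_1(C)=2g+\rho$. If $v=\bar v$, then each germ contributes at least $1$ to $h(v+\one)-h(v)$. Hence $h^*(v)\le h^*(v+\one)+\rho$, and \eqref{eq:dictionary} gives $R(n-\rho)\le\uR(n)$. Now take $j=g$ in \eqref{eq:upper} and $j=0$ in \eqref{eq:lower}.
\end{proof}

\begin{corollary}\label{cor:trade}
Every curve of weakly algebraic type satisfies $\eps\ge0$. In particular, the genus of an irreducible complex curve can never be traded for a negative double point while keeping the other singular points.
\end{corollary}

\begin{proof}
For $d=1$ the inequality is clear. Otherwise, \eqref{eq:lower} with $k=j=0$ gives $R(1+\eps)\ge1$, whereas $R(n)=0$ for $n\le0$. A traded curve would have $\eps=-1$.
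\end{proof}

This corollary also follows from the Thom conjecture for blow-ups of $\CP$; see \cite{FS,OSThom}. The genus formula assumed in \cite[Subsection 6.4]{BLZ} reads $\eps=-\delta_-$, so it cannot hold when negative singular points are present. This is why Theorem~\ref{thm:negative} is stated without a genus formula.

\section{Curves with ordinary multiple points}\label{sec:multiple}

\begin{lemma}\label{lem:ordinary}
For an ordinary $m$-fold point, the minimal elements of $\uI$ are the pairs $\big(\binom{j+1}2,\binom{m-1-j}2\big)$ with $0\le j\le m-2$. Equivalently, $\uR(n)=R_{T(m-1,m)}(n-m+1)$.
\end{lemma}

\begin{proof}
Here $c=(m-1)\one$, and $\fa(j\one)=\mathfrak m^j$ for $0\le j\le m$. By (H3), the vectors $v=j\one$ give the stated pairs. For arbitrary $v$, let $f\in\fa(v)$ have the least multiplicity $j$, so that $h(v)\ge\binom{j+1}2$. If $j>m-2$, then $v$ gives nothing new. Otherwise, every $f'\in\fa(c-\one-v)$ satisfies $ff'\in\mathfrak m^{m-2}$, so $f'\in\mathfrak m^{m-2-j}$. Hence $h^*(v+\one)\ge\binom{m-1-j}2$.

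The same pairs are the minimal elements of $\cI$ for the semigroup $\langle m-1,m\rangle$, whose delta invariant is smaller by $m-1$.
\end{proof}

\begin{example}
For $d$ concurrent lines we have $g=0$ and $\eps=d-1$. Lemma~\ref{lem:ordinary} gives $\uR((k+1)d)=\binom{k+2}2$, and $R((k+1)d)\le h((k+1)\one)=\binom{k+2}2$. So \eqref{eq:upper} and \eqref{eq:lower} are equalities for every $k$.
\end{example}

\begin{theorem}\label{thm:multiple}
Let $C$ be a curve of algebraic type with $\eps=0$, of degree $d\ge3$ and genus $g$. Suppose that its singular points are any number of cusps $A_{2n}$, a total of $\eta$ points of types $A_{2n-1}$, and ordinary multiple points of multiplicities $m_i\ge3$. Then
\[2g+\eta+\sum_i\Big\lfloor\frac{m_i^2}4\Big\rfloor\ge\Big\lfloor\frac{(d-3)^2}4\Big\rfloor-1.\]
\end{theorem}

\begin{proof}
The minimum of $a+b$ on $\uI$ is additive over singular points. It equals $\delta$ for $A_{2n}$ and $\delta-1$ for $A_{2n-1}$, by Example~\ref{ex:A}. It equals $\delta-\lfloor m^2/4\rfloor$ for an ordinary $m$-fold point, by Lemma~\ref{lem:ordinary}. By \eqref{eq:upper} and \eqref{eq:dictionary}, $(\alpha+g,\beta)\in\uI$. For $k=\lfloor(d-3)/2\rfloor$ we have $\alpha+\beta=\lfloor d^2/4\rfloor$. Therefore
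\[\frac{(d-1)(d-2)}2-g-\eta-\sum_i\Big\lfloor\frac{m_i^2}4\Big\rfloor\le\Big\lfloor\frac{d^2}4\Big\rfloor+g,\]
which is the stated inequality.
\end{proof}

Without multiple points this is the bound of \cite[Section 7]{BLZ}. Splitting an $m$-fold point into nodes and applying that bound would give the larger term $\binom m2$ in place of $\lfloor m^2/4\rfloor$.

\begin{example}
There is no rational curve of degree $7$ with one ordinary triple point and otherwise only cusps $A_{2n}$ of total delta invariant $12$, even in the smooth category. Theorem~\ref{thm:multiple} would require $2\ge3$. With three nodes in place of the triple point, the bound of \cite{BLZ} is satisfied.
\end{example}

\end{document}
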